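\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\newcommand\Pp{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\I{\mathbf 1}
\newcommand\cE{\mathcal E}
\newcommand\dd{\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\iu{\mathrm i}

\begin{document}
\title[Optimal Harnack Inequalities for SDEs]{Optimal Harnack Inequalities for SDEs Driven by Time-Changed Fractional Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension-free Harnack inequalities which hold for SDEs with a one-sided Lipschitz drift and a time-changed fractional Brownian noise, for every Hurst parameter $H\in(0,1)$ and every independent time-change. For $H\le1/2$ the constants are governed by the variance of an Ornstein--Uhlenbeck process, and for $H>1/2$ by the jumps of the time-change. Our upper and lower bounds agree up to an explicit factor $c_H$, which is best possible for each $H$. For $H\le 1/2$ and monotone drifts we find the exact constants. For $H>1/2$ and continuous time-changes the inequalities fail. The proof uses a coupling which is obtained by minimax duality.
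\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and consider on $\R^d$ the equation
\begin{equation}\label{sde}
X_t(x)=x+\int_0^tb_s\big(X_s(x)\big)\,\dd s+W^H_{Z(t)}+V_t,\quad 0\le t\le T.
\end{equation}
Here $W^H$ is a fractional Brownian motion (fBM) whose coordinates are independent and have variance $t^{2H}$. The time-change $Z$ is a non-decreasing c\`adl\`ag process, and $V$ is a locally bounded measurable process. These three processes are independent and start at zero. The drift is measurable, locally bounded, continuous in $x$, and satisfies
\begin{equation}\label{H}\tag{H}
\langle b_t(x)-b_t(y),x-y\rangle\le k(t)|x-y|^2
\end{equation}
with a bounded measurable $k:[0,T]\to\R$. We put $K(t)=\int_0^tk(s)\,\dd s$ and $P_Tf(x)=\E f(X_T(x))$.

We are interested in the power-Harnack inequality of Wang \cite{Wan97}, the log-Harnack inequality \cite{RW10} and the associated gradient estimate; their applications are described in \cite{Wbook}. Given a random variable $S\ge0$, we say that \emph{the Harnack inequalities hold with parameter $S$} if, for all $x\ne y$, $p>1$ and bounded Borel functions $f$,
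\begin{align}
P_T\log f(y)&\le\log P_Tf(x)+\tfrac12\,\E\big[S^{-1}\big]\,|x-y|^2,\qquad f\ge1,\label{log}\\
|\nabla P_Tf|^2(x)&\le\big\{P_Tf^2(x)-(P_Tf(x))^2\big\}\,\E\big[S^{-1}\big],\label{grad}\\
\big(P_Tf(y)\big)^p&\le P_Tf^p(x)\left(\E\exp\left[\frac{p\,|x-y|^2}{2(p-1)^2S}\right]\right)^{p-1},\qquad f\ge0.\label{pow}
\end{align}
Here $|\nabla\cdot|$ is the local Lipschitz constant, and an inequality with an infinite constant is void.

For $H=1/2$, Wang \& Wang \cite{WW14} obtained $S=\int_0^T\e^{-2K}\,\dd Z$. They condition on the time-change, as in \cite{Zha13}, and use the coupling by change of measure from \cite{ATW06}. For $H<1/2$, Deng \& Schilling \cite[Theorem 3.2]{DS17} obtained
\begin{equation}\label{DS}
S=\lambda_H\,\frac{\big(\int_0^T\e^{-K}\,\dd Z\big)^2}{Z(T)^{2-2H}},\qquad
\lambda_H=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)};
\end{equation}
see Remark \ref{compare} for the normalization. Without time-change, Harnack inequalities for fractional noise are due to Fan \cite{Fan13,Fan14}, who assumes for $H>1/2$ that the drift is Lipschitz in space and time. Distribution dependent equations are treated in \cite{FHL}. Subordinated fractional noise is also the subject of \cite{LY18}, whose text was not available to us.

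This leaves open whether \eqref{DS} has the right size, and what \eqref{H} alone implies for $H>1/2$. We answer both questions. Put
\begin{equation}\label{Q}
Q_Z:=\begin{cases}\displaystyle\operatorname{Var}\Big(\int_0^T\e^{-K(t)}\,\dd W^{H,(1)}_{Z(t)}\,\Big|\,Z\Big),&H\le\frac12,\\[3mm]
\displaystyle\sum_{0<t\le T}\e^{-2K(t)}\big(Z(t)-Z(t-)\big)^{2H},&H>\frac12,\end{cases}
\end{equation}
and, with $\gamma_H:=\Gamma(2H+1)\sin(\pi H)$,
\begin{equation}\label{cH}
c_H:=\begin{cases}\sin^2(\pi H),&H\le\frac12,\\[1mm]
8\gamma_H\sum_{j=1,3,5,\dots}(\pi j)^{-1-2H},&H>\frac12.\end{cases}
\end{equation}
We show that the Harnack inequalities hold with $S=c_HQ_Z$. For every $k$ and every $Z$, no dimension-free constants that are valid for all drifts satisfying \eqref{H} are better than those given by $S=Q_Z$. For no $H$ can $c_H$ be increased. If $H\le1/2$, we also find the exact constants when $k=0$ and $Z$ is arbitrary, in which case $S=Z(T)^{2H}$, and when $k\ge0$ and $Z$ is deterministic.

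For other individual pairs $(k,Z)$, and $H\neq1/2$, we do not locate the best constants between our two bounds. The obvious conjecture is that the Ornstein--Uhlenbeck process is extremal when $k$ is a negative constant. We disprove this for \eqref{pow} and every $H<1/2$.

The known proofs prescribe a coupling force and estimate its cost. We discretize time and obtain the force from a minimax theorem, which reduces the problem to an inequality for the covariance matrix of the noise. A different discrete-time approach, for Brownian noise, is developed in \cite{AC23}.

Section \ref{bas} contains two variance inequalities for fBM. The Harnack inequalities are proved in Section \ref{main}. Section \ref{opt} deals with their optimality and ends with two counterexamples.

\section{Basics of fractional Brownian motion}\label{bas}

Let $(B_u)_{u\in\R}$ be a real fBM with $\E B_u^2=|u|^{2H}$. For a compactly supported function $\varphi$ of bounded variation let $\cE(\varphi)$ be the variance of $\int\varphi\,\dd B:=-\int B\,\dd\varphi$. We use the standard formulae (see e.g.\ \cite{PT00})
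\begin{equation}\label{fourier}
\cE(\varphi)=\frac{\gamma_H}{2\pi}\int_\R|\hat\varphi(x)|^2|x|^{1-2H}\,\dd x,\qquad\hat\varphi(x)=\int\e^{\iu ux}\varphi(u)\,\dd u,
\end{equation}
and
\begin{equation}\label{kernel}
\cE(\varphi)=H(2H-1)\iint\varphi(u)\varphi(v)|u-v|^{2H-2}\,\dd u\,\dd v,\qquad H>\tfrac12 .
\end{equation}
For $H\le1/2$ the kernel in \eqref{kernel} still gives the covariance of integrals over disjoint intervals. In particular, disjoint increments are non-positively correlated.

For $H<1/2$ the completion of the step functions under $\cE^{1/2}$ is the homogeneous Sobolev space of order $1/2-H$. We need two facts about it, see \cite{Lie83}. First,
\begin{equation}\label{sob}
\cE(\varphi)\ge s_H\|\varphi\|_{L^{1/H}}^2
\end{equation}
for some $s_H>0$; for $H=1/2$ this holds with $s_H=1$. Second, the Kelvin transform $\varphi\mapsto|u|^{-2H}\varphi(1/u)$ is an isometry. Indeed, the squared dual norm is a multiple of $\iint\rho(u)\rho(v)|u-v|^{-2H}\,\dd u\,\dd v$, which is invariant under $\rho\mapsto|u|^{2H-2}\rho(1/u)$.

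The first lemma quantifies the angle between past and future in the sense of Helson \& Szeg\H{o} \cite{HS60}. We do not claim that it is new; a related Mellin computation with the same constant appears in \cite{MW26}.

\begin{lemma}\label{angle}
If $H\le1/2$, then $c_H\,\cE(\varphi\I_I)\le\cE(\varphi)$ for all step functions $\varphi$ and bounded intervals $I$.
\end{lemma}

\begin{proof}
The case $H=1/2$ is trivial. Let $\mu,\nu$ be finite signed measures with compact support in $(0,\infty)$, and put $U=\int B_u\,\mu(\dd u)$ and $U'=\int B_{-u}\,\nu(\dd u)$. By \eqref{fourier},
$$
\E(U+U')^2=\frac{\gamma_H}\pi\int_0^\infty\Big|\int(\e^{\iu ux}-1)\,\mu(\dd u)+\int(\e^{-\iu ux}-1)\,\nu(\dd u)\Big|^2\frac{\dd x}{x^{1+2H}}.
$$
For $z=-H+\iu\tau$ we have $\int_0^\infty(\e^{\pm\iu ux}-1)x^{z-1}\,\dd x=\Gamma(z)\e^{\pm\iu\pi z/2}u^{-z}$. Write $\tilde\mu(\tau)=\int u^{-z}\mu(\dd u)$, so that $\tilde\mu(-\tau)=\overline{\tilde\mu(\tau)}$. We apply Plancherel's theorem for the Mellin transform and symmetrize in $\tau$:
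\begin{equation}\label{mellin}
\E(U+U')^2=\frac{\gamma_H}{2\pi^2}\int_\R|\Gamma(z)|^2\Big\{\cosh(\pi\tau)\big(|\tilde\mu|^2+|\tilde\nu|^2\big)+2\cos(\pi H)\operatorname{Re}\big(\tilde\mu\overline{\tilde\nu}\big)\Big\}\dd\tau.
\end{equation}
The expression in braces is at least $\sin^2(\pi H)\cosh(\pi\tau)|\tilde\mu|^2$. Hence $\E(U+U')^2\ge c_H\E U^2$, which is the desired inequality for $I=(0,\infty)$. By translation and density it holds for $I=(1,\infty)$ on the whole Sobolev space. The Kelvin transform carries it to $I=(0,1)$, and translation and scaling give the general case.
\end{proof}

The second lemma is a chessboard estimate in the spirit of \cite{GLL06}. We prove it by Dirichlet bracketing.

\begin{lemma}\label{chess}
If $H>1/2$ and $\varphi=\sum_{i=1}^n\varphi_i\I_{I_i}$ with disjoint bounded intervals $I_i$, then $\cE(\varphi)\ge c_H\sum_i\varphi_i^2|I_i|^{2H}$.
\end{lemma}

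\begin{proof}
For $m>0$,
$$
\frac1{2\pi}\int\frac{|\hat\varphi(x)|^2}{x^2+m}\,\dd x=\sup_{w\in W^{1,2}(\R)}\int\big(2\varphi w-(w')^2-mw^2\big)\,\dd u.
$$
Restrict the supremum to functions which vanish outside the interiors of the $I_i$, and expand in the sine basis of each $I_i$. This gives the lower bound
$$
\sum_i\varphi_i^2\sum_{j\text{ odd}}\frac{8|I_i|}{(\pi j)^2}\,\frac1{(\pi j/|I_i|)^2+m}.
$$
Now integrate against $m^{1/2-H}\dd m$. Since $\int_0^\infty(x^2+m)^{-1}m^{1/2-H}\,\dd m$ is a constant multiple of $|x|^{1-2H}$, the claim follows from \eqref{fourier}.
\end{proof}

Let $\ell$ be a deterministic time-change and $\ell^{-1}(u)=\inf\{t:\ell(t)\ge u\}$. For a Lipschitz function $\varphi$ on $[0,T]$ we set
$$
\int_0^T\varphi\,\dd B_\ell:=\varphi(T)B_{\ell(T)}-\int_0^T\varphi'(t)B_{\ell(t)}\,\dd t
$$
and denote the variance of this integral by $\sigma^2_\ell(\varphi)$. Thus $Q_Z=\sigma_Z^2(\e^{-K})$ for $H\le1/2$. Since $\ell^{-1}(u)\le t$ is equivalent to $u\le\ell(t)$, we have
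\begin{equation}\label{sigma}
\sigma_\ell^2(\varphi)=\cE\big((\varphi\circ\ell^{-1})\I_{(0,\ell(T)]}\big).
\end{equation}

\section{SDEs driven by time-changed fractional Brownian motions}\label{main}

We keep the assumptions made after \eqref{sde}. They ensure that \eqref{sde} can be solved uniquely path by path, see \cite[Remark 3.1]{DS17}.

\subsection{Statement of the main result}

\begin{theorem}\label{thm}
Assume \eqref{H}. The Harnack inequalities \eqref{log}--\eqref{pow} hold with each of the following parameters.

\smallskip\noindent\textup{i)} For every $H\in(0,1)$: $\ S=c_HQ_Z$.

\smallskip\noindent\textup{ii)} For $H\le1/2$: $\ S=\inf\big\{\sigma_Z^2(\varphi):\varphi\text{ Lipschitz},\ \varphi\ge\e^{-K}\big\}$.

\smallskip\noindent\textup{iii)} For $H\le1/2$ and $k\ge0$:
$$
S=\Lambda_Z:=\inf\Big\{\sigma_Z^2\big(\e^{-\int_0^\bullet\kappa(s)\,\dd s}\big):\kappa\text{ measurable},\ 0\le\kappa\le k\Big\}.
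$$
In particular, one can take $S=Z(T)^{2H}$ if $H\le 1/2$ and $k=0$.
\end{theorem}

Both infima can be taken over countable families, so they are random variables.

\begin{remark}\label{compare}
On $[0,L]$ the function $u\mapsto u$ has squared Cameron--Martin norm $L^{2-2H}/\lambda_H$, see \cite{NVV99}. Hence $(\int\varphi)^2\le\lambda_H^{-1}L^{2-2H}\cE(\varphi)$ if $\varphi$ is supported in $[0,L]$. By \eqref{sigma}, the parameter in ii) is therefore never smaller than \eqref{DS}. For $k=0$ and $H<1/2$ it is larger by the factor $1/\lambda_H>1$, which tends to infinity as $H\downarrow0$.

In terms of the constant $\Theta_H$ of \cite{DS17} we have $\lambda_H=\gamma_H/(2\Theta_H)$. The factor $\gamma_H$ is needed because the Volterra kernel used there generates a fBM with variance $t^{2H}/\gamma_H$.
\end{remark}

\subsection{Proof of Theorem \ref{thm}}

We first treat an arbitrary Gaussian noise in discrete time. Let $\Sigma$ be a positive definite $n\times n$ matrix, and write $\Sigma=LL^\top$ with $L$ lower triangular and $L_{ii}>0$. Let $g_0=1$ and $g_1,\dots,g_n>0$. For numbers or vectors $F=(F_1,\dots,F_n)$ put $\Sigma[F]=\sum_{i,j}\Sigma_{ij}\langle F_i,F_j\rangle$. Define
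$$
\mathcal K:=\Big\{\varphi\in\R^n:1\le\frac{\varphi_1}{g_1}\le\dots\le\frac{\varphi_n}{g_n}\Big\},\qquad S^*:=\inf\Sigma[F]>0.
$$
The infimum runs over all finite-dimensional Euclidean spaces $\mathbb H$, all orthogonal projections $\Pi_1\le\dots\le\Pi_n$ on $\mathbb H$, and all $F_1,\dots,F_n\in\mathbb H$ such that $(\|\Pi_iF_i\|)_{i\le n}\in\mathcal K$.

The next lemma steers a linear system to zero at a guaranteed cost, although its coefficients are revealed only one at a time.

\begin{lemma}\label{control}
Let $\zeta\in\R^d$, and let $\mathcal M_i$ be non-empty finite sets of $d\times d$ matrices of operator norm at most $g_{i-1}/g_i$. There are functions $h_i=h_i(A_1,\dots,A_i)\in\R^d$ such that, for all $A\in\mathcal M:=\mathcal M_1\times\dots\times\mathcal M_n$,
\begin{equation}\label{steer}
\sum_{i=1}^nA_n\cdots A_{i+1}h_i=A_n\cdots A_1\zeta
\end{equation}
and $\Sigma^{-1}[h(A)]\le|\zeta|^2/S^*$.
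\end{lemma}

\begin{proof}
Call $h$ adapted if each $h_i$ depends only on $A_1,\dots,A_i$. The adapted solutions of \eqref{steer} form a finite-dimensional affine space $\mathcal C$. It is non-empty, since we may take $h_1=\dots=h_{n-1}=0$. By convexity and the minimax theorem,
$$
\min_{h\in\mathcal C}\max_{A\in\mathcal M}\Sigma^{-1}[h(A)]=\sup_{\mathbb Q}\inf_{h\in\mathcal C}\E_{\mathbb Q}\Sigma^{-1}[h],
$$
where $\mathbb Q$ runs over the probability measures on $\mathcal M$. As the cost is non-negative, it suffices to consider $\mathbb Q$ with full support.

Fix such a $\mathbb Q$, let $h$ be the minimizer and $m$ the minimal value. Let $\mathbb H=L^2(\mathbb Q;\R^d)$, let $\Pi_i$ be the conditional expectation given $A_1,\dots,A_i$, and put $F_i=\sum_j(\Sigma^{-1})_{ij}h_j$. There is a Lagrange multiplier $\lambda\in\mathbb H$ such that
\begin{equation}\label{lagr}
\sum_i\langle F_i,h_i'\rangle_{\mathbb H}=\sum_i\langle\lambda,A_n\cdots A_{i+1}h'_i\rangle_{\mathbb H}\quad\text{for all adapted }h'.
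\end{equation}
Set $w_i=\Pi_i[A_{i+1}^\top\cdots A_n^\top\lambda]$ for $0\le i\le n$; note that $w_0$ is a constant vector. By \eqref{lagr}, $\Pi_iF_i=w_i$ for $i\ge1$. Moreover $w_{i-1}=\Pi_{i-1}[A_i^\top w_i]$, and so
$$
|w_0|\le\|w_1\|/g_1\le\dots\le\|w_n\|/g_n.
$$
The definition of $S^*$ gives $m=\Sigma[F]\ge S^*|w_0|^2$. On the other hand, \eqref{lagr} with $h'=h$ and \eqref{steer} give $m=\langle w_0,\zeta\rangle$. Thus $m^2\le|\zeta|^2m/S^*$.
\end{proof}

\begin{lemma}\label{discrete}
Let $\xi_1,\dots,\xi_n$ be centred jointly Gaussian vectors in $\R^d$ with $\E\,\xi_i\xi_j^\top=\Sigma_{ij}\,\mathrm{id}$, and let $\Phi_i:\R^d\to\R^d$ be Lipschitz with constant $g_{i-1}/g_i$. Define $X_0(x)=x$ and $X_i(x)=\Phi_i(X_{i-1}(x))+\xi_i$. For $p>1$ and bounded Borel functions $f\ge0$,
$$
\big(\E f(X_n(y))\big)^p\le\E f^p(X_n(x))\,\exp\left[\frac{p\,|x-y|^2}{2(p-1)S^*}\right].
$$
\end{lemma}

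\begin{proof}
Let $\mathcal M_i$ be a finite $\epsilon$-net in the ball of matrices of norm at most $g_{i-1}/g_i$, and take $h$ from Lemma \ref{control} with $\zeta=x-y$. Write $X_i=X_i(x)$ and $Y_0=y$. Given $Y_{i-1}$, put $\zeta_{i-1}=X_{i-1}-Y_{i-1}$ and
$$
J_i=\big(\Phi_i(X_{i-1})-\Phi_i(Y_{i-1})\big)\zeta_{i-1}^\top/|\zeta_{i-1}|^2,
$$
with $J_i=0$ if $\zeta_{i-1}=0$. Then $\|J_i\|\le g_{i-1}/g_i$. Choose measurably $A_i\in\mathcal M_i$ with $\|A_i-J_i\|\le\epsilon$, and set
$$
Y_i=\Phi_i(Y_{i-1})+\xi_i+h_i(A_1,\dots,A_i).
$$
We have $\zeta_i=J_i\zeta_{i-1}-h_i$, and the $h_i$ are bounded independently of $\epsilon$. So \eqref{steer} yields $|X_n-Y_n|\le C\epsilon$ with a deterministic $C$ not depending on $\epsilon$.

Write $\xi_i=\sum_{j\le i}L_{ij}\eta_j$ with independent standard normal vectors $\eta_j$, and $h_i=\sum_{j\le i}L_{ij}\theta_j$. Then $\theta_i$ is a function of $\eta_1,\dots,\eta_{i-1}$, and $\sum_i|\theta_i|^2=\Sigma^{-1}[h]\le|x-y|^2/S^*$. Put
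$$
R=\exp\Big[-\sum_i\langle\theta_i,\eta_i\rangle-\frac12\sum_i|\theta_i|^2\Big].
$$
Under $R\Pp$ the vectors $\eta_i+\theta_i$ are independent and standard normal, so that $Y_n$ has the law of $X_n(y)$. For $q=p/(p-1)$ we have $\E R^q\le\exp[q(q-1)|x-y|^2/(2S^*)]$. If $f$ is Lipschitz, H\"older's inequality gives
$$
\E f(X_n(y))=\E[Rf(Y_n)]\le\big(\E f^p(X_n)\big)^{1/p}(\E R^q)^{1/q}+O(\epsilon).
$$
Let $\epsilon\downarrow0$. General $f$ follow by approximation.
\end{proof}

Now let $0=u_0<\dots<u_n$ and $I_i=(u_{i-1},u_i]$, and let $\Sigma$ be the covariance matrix of the increments $\xi_i=B_{u_i}-B_{u_{i-1}}$. Then $\Sigma[\varphi]=\cE(\sum_i\varphi_i\I_{I_i})$ for $\varphi\in\R^n$.

\begin{lemma}\label{bounds}
\textup{i)} If $H\le1/2$, then $S^*\ge c_H\Sigma[g]$, where $g=(g_1,\dots,g_n)$. If $H>1/2$, then $S^*\ge c_H\sum_ig_i^2|I_i|^{2H}$.

\smallskip\noindent\textup{ii)} If $H\le1/2$, then $S^*\ge\inf\{\Sigma[\varphi]:\varphi\ge g\}$.

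\smallskip\noindent\textup{iii)} If $H\le1/2$ and $g_0\ge\dots\ge g_n$, then $S^*\ge\Sigma[\varphi^*]$ for some $\varphi^*\in\mathcal K$ with $g_1=\varphi_1^*\ge\dots\ge\varphi_n^*$.
\end{lemma}

\begin{proof}
Let $\Pi_i,F_i$ be as in the definition of $S^*$ and put $\varphi_i=\|\Pi_iF_i\|$. Then $\|F_i\|\ge g_i$. For $H>1/2$ it is enough to apply Lemma \ref{chess} to each coordinate of $F$.

From now on let $H\le1/2$. Since $\Sigma_{ij}\le0$ for $i\ne j$, we have
\begin{equation}\label{modulus}
\Sigma[G]\ge\Sigma\big[(\|G_i\|)_{i\le n}\big],\qquad G\in\mathbb H^n.
\end{equation}
Taking $G=F$ proves ii).

For i), the numbers $m_i=g_i/\varphi_i\in(0,1]$ are non-increasing; set $m_{n+1}=0$. The vectors $G_i=m_i\Pi_iF_i$ satisfy $\|G_i\|=g_i$. Choose an orthonormal basis which diagonalizes all $\Pi_i$. For each coordinate $\nu$ there is an index $i_\nu$ such that
$$
G_i^\nu=m_i\I_{\{i\ge i_\nu\}}F_i^\nu=\sum_{j=1}^n(m_j-m_{j+1})\I_{\{i_\nu\le i\le j\}}F_i^\nu.
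$$
Lemma \ref{angle} and the triangle inequality give $c_H\Sigma[G^\nu]\le\Sigma[F^\nu]$. Sum over $\nu$ and use \eqref{modulus}.

For iii), let $\varphi^*$ minimize $\Sigma[\cdot]$ on the closed convex set $\mathcal K$. By scaling, $\varphi_1^*=g_1$. Put $\delta_j=\varphi_j^*-\varphi^*_{j+1}$ with $\varphi^*_{n+1}=0$. We first show that all $\delta_j\ge0$. The argument is a maximum principle, akin to the fact that the covariance of $B$ is a Green function \cite{Eis03}.

Differentiating the covariance function, we find
$$
\E[\xi_iB_{u_j}]=H\int_{I_i}u^{2H-1}\psi(u/u_j)\,\dd u,\qquad\psi(r)=1+\operatorname{sgn}(1-r)\,|r^{-1}-1|^{2H-1}.
$$
The function $\psi$ is positive and non-decreasing on $(0,1)$, and non-positive and non-decreasing on $(1,\infty)$. Let $a_{ij}=\E[\xi_iB_{u_j}]/(H\int_{I_i}u^{2H-1}\dd u)$, and $N_{mj}=a_{mj}-a_{m+1,j}$ for $m<n$. Then
$$
N_{mj}\le0\quad(m\ne j),\qquad\sum_{m<n}N_{mj}=a_{1j}-a_{nj}>0\quad(j<n).
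$$
Suppose that $\mathcal N=\{m:\delta_m<0\}$ is non-empty; clearly $n\notin\mathcal N$. For $m\in\mathcal N$ we have $\varphi_m^*/g_m<\varphi^*_{m+1}/g_{m+1}$. So we stay in $\mathcal K$ if we slightly increase $\varphi^*_m$ or decrease $\varphi_{m+1}^*$, and therefore $(\Sigma\varphi^*)_m\ge0\ge(\Sigma\varphi^*)_{m+1}$. As $(\Sigma\varphi^*)_i=\sum_j\delta_j\E[\xi_iB_{u_j}]$, this gives $\sum_jN_{mj}\delta_j\ge0$. Hence
$$
\sum_j\delta_j\sum_{m\in\mathcal N}N_{mj}\ge0.
$$
But the terms with $j\in\mathcal N$ are negative and the others are non-positive. Thus $\mathcal N=\emptyset$.

Next, the recursion $L_{ij}L_{jj}=\Sigma_{ij}-\sum_{m<j}L_{im}L_{jm}$ shows that $L_{ij}\le0$ for $i>j$. Consequently $L^{-1}$ has non-negative entries. Let $\I_{\le j}\in\R^n$ be the indicator of $\{1,\dots,j\}$. The entries of $L^\top\I_{\le j}$ with index $i>j$ vanish. Those with $i\le j$ are non-negative, because $L^\top\I_{\le j}=L^{-1}\Sigma\I_{\le j}$ and $(\Sigma\I_{\le j})_m=\E[\xi_mB_{u_j}]>0$ for $m\le j$. It follows that $a:=L^\top\varphi^*=\sum_j\delta_jL^\top\I_{\le j}\ge0$.

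Finally, $\|\Pi_iF_j\|\le\varphi_j$ for $j\ge i$, and so
$$
\Big\|\sum_{j\ge i}L_{ji}F_j\Big\|\ge\Big\|\sum_{j\ge i}L_{ji}\Pi_iF_j\Big\|\ge(L^\top\varphi)_i.
$$
The squares of the left-hand sides add up to $\Sigma[F]$. By the Cauchy--Schwarz inequality and the minimality of $\varphi^*$,
$$
|a|\,\Sigma[F]^{1/2}\ge\langle a,L^\top\varphi\rangle=\langle\Sigma\varphi^*,\varphi\rangle\ge\Sigma[\varphi^*]=|a|^2.
$$
This proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
In the first three steps $Z=\ell$ and $V=v$ are deterministic. We may assume $S>0$, hence $\ell(T)>0$.

\emph{Step 1:} Let $\ell_N(t)=\ell(\lfloor Nt/T\rfloor T/N)$, and let $X^N$ solve \eqref{sde} with this time-change. Denote by $s_1<\dots<s_n$ the jump times of $\ell_N$, and put $s_0=0$, $u_i=\ell(s_i)$ and $g_i=\e^{-K(s_i)}$. Then
$$
X^N_{s_i}=\Phi_i\big(X^N_{s_{i-1}}\big)+W^H_{u_i}-W^H_{u_{i-1}},
$$
where $\Phi_i$ is the solution map over $[s_{i-1},s_i]$ of the equation driven by $v$ alone. By \eqref{H}, it is Lipschitz with constant $g_{i-1}/g_i$. Moreover $X_T^N$ is a deterministic function of $X^N_{s_n}$. Lemma \ref{discrete} gives \eqref{pow} for $X^N_T$ with the corresponding parameter $S_N^*$.

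\emph{Step 2:} We show that $\liminf_NS_N^*\ge S$. For Lipschitz $\varphi$ we have $\sigma^2_{\ell_N}(\varphi)=\Sigma[(\varphi(s_i))_{i\le n}]$ and
\begin{equation}\label{approx}
|\sigma_{\ell_N}(\varphi)-\sigma_\ell(\varphi)|\le\|\varphi'\|_\infty\int_0^T|\ell(t)-\ell_N(t)|^H\,\dd t\longrightarrow0.
\end{equation}
Together with Lemma \ref{bounds} i), this settles i) for $H\le1/2$. For $H>1/2$ use the same lemma, and note that any finitely many jumps of $\ell$ fall into distinct intervals of the partition once $N$ is large.

In case iii), put $\varphi_0^*=1$. Then $g_i/g_{i-1}\le\varphi^*_i/\varphi^*_{i-1}\le1$. Hence $\varphi_i^*=\exp[-\int_0^{s_i}\kappa(s)\,\dd s]$ for some $0\le\kappa\le k$. The functions $\exp[-\int_0^\bullet\kappa(s)\,\dd s]$ have Lipschitz constant at most $\|k\|_\infty$, so \eqref{approx} applies uniformly.

In case ii), let $\varphi\in\R^n$ with $\varphi\ge g$. Let $\bar\varphi$ equal $\varphi_i$ on $(s_i-T/N,s_i]$ and $\max\e^{-K}$ elsewhere. For $\epsilon<T/N$ the Lipschitz function $\varphi_\epsilon(t)=\epsilon^{-1}\int_{t-\epsilon}^t\bar\varphi(s)\,\dd s$ is at least $\e^{-2\|k\|_\infty T/N}\e^{-K(t)}$. Since $\ell$ is right-continuous, $\sigma_\ell^2(\varphi_\epsilon)\to\Sigma[\varphi]$ as $\epsilon\downarrow0$. Therefore $S_N^*\ge\e^{-4\|k\|_\infty T/N}S$.

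\emph{Step 3:} Put $U=W^H_\ell+v$, $U^N=W^H_{\ell_N}+v$, $Y=X-U$ and $Y^N=X^N-U^N$. By \eqref{H}, for almost all $t$,
$$
\frac{\dd}{\dd t}|Y_t^N-Y_t|\le k(t)|Y_t^N-Y_t|+\big|b_t(Y_t+U_t^N)-b_t(Y_t+U_t)\big|.
$$
We have $U^N_t\to U_t$ boundedly for almost all $t$, and $U_T^N=U_T$. Gronwall's lemma and dominated convergence give $X_T^N\to X_T$ almost surely. Thus
\begin{equation}\label{quenched}
\big(P_Tf(y)\big)^p\le P_Tf^p(x)\exp\left[\frac{p\,|x-y|^2}{2(p-1)S}\right]
\end{equation}
for bounded continuous $f\ge0$, and then for bounded Borel $f\ge0$. Apply this to $f^{1/p}$, use $P_T\log f\le p\log P_Tf^{1/p}$, and let $p\to\infty$. This gives \eqref{log}.

\emph{Step 4:} For random $Z$ and $V$ we apply Step 3 conditionally on $(Z,V)$, as in \cite{WW14,DS17}. Jensen's inequality gives \eqref{log}. H\"older's inequality, applied to the $p$th root of \eqref{quenched}, gives \eqref{pow}.

By homogeneity we may use \eqref{log} for $\e^{\epsilon f}$ with $\epsilon=\pm\theta|x-y|$ and $\theta>0$. Expanding in $\epsilon$ and letting $y\to x$, we get
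$$
|\nabla P_Tf|(x)\le\frac\theta2\big\{P_Tf^2(x)-(P_Tf(x))^2\big\}+\frac1{2\theta}\E\big[S^{-1}\big].
$$
Optimizing in $\theta$ proves \eqref{grad}.
\end{proof}

\subsection{Applications}

Theorem \ref{thm} ii), \eqref{sigma} and \eqref{sob} give the following extension of the formula of Wang \& Wang.

\begin{corollary}\label{cor}
For $H\le1/2$ the Harnack inequalities hold with
$$
S=s_H\Big(\int_0^T\e^{-K(t)/H}\,\dd Z(t)\Big)^{2H}.
$$
\end{corollary}

If $Z(t)=t$ and $k$ is a non-zero constant, this exceeds \eqref{DS} by a factor of order $T^{2-2H}$ as $T\to\infty$.

\begin{corollary}
Let $H\in(0,1)$, and let $Z$ be an $\alpha$-stable subordinator with Laplace exponent $r^\alpha$, $0<\alpha<1$. Put $D_T=\big(\int_0^T\e^{-\alpha K(t)/H}\,\dd t\big)^{2H/\alpha}$.

\smallskip\noindent\textup{i)} \eqref{log} and \eqref{grad} hold with $C_{H,\alpha}/D_T$ in place of $\E[S^{-1}]$.

\smallskip\noindent\textup{ii)} The power-Harnack inequality holds for all $p>1$ and all values of $|x-y|$, with finite constants that are uniform in $d$ and in the drifts satisfying \eqref{H}, if and only if $\alpha>\max\{H,\,2H/(1+2H)\}$.
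\end{corollary}

\begin{proof}
Let $\zeta_\beta$ be a positive $\beta$-stable variable. Recall that $-\log\Pp(\zeta_\beta\le\epsilon)\sim c\,\epsilon^{-\beta/(1-\beta)}$ as $\epsilon\downarrow0$. So all negative moments are finite, and $\E\exp[a\zeta_\beta^{-\theta}]<\infty$ for all $a>0$ exactly if $\theta<\beta/(1-\beta)$.

For $H\le1/2$, the parameter in Corollary \ref{cor} has the law of $cD_T\zeta_\alpha^{2H}$. For $H>1/2$, the exponential formula for the jumps of $Z$ shows that $Q_Z$ has the law of $cD_T\zeta_{\alpha/(2H)}$. This proves i) and the sufficiency in ii). Necessity follows from Theorem \ref{sharp} i) below, where for $H\le1/2$ we use $Q_Z\le C_{k,T}Z(T)^{2H}$.
\end{proof}

\section{Optimality of the constants}\label{opt}

\subsection{Statement of the result}

Fix $H,T,k,Z$, as well as $p>1$ and $r>0$, and put
$$
\Psi_1(s)=\Psi_2(s)=\frac1s,\qquad\Psi_3(s)=\exp\left[\frac{pr^2}{2(p-1)^2s}\right].
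$$
Let $C_1,C_2,C_3\in[0,\infty]$ be the smallest numbers that can replace $\E\Psi_j(S)$ in \eqref{log}, \eqref{grad} and \eqref{pow} (the last with $|x-y|=r$), for all $d$, all $V$ and all drifts satisfying \eqref{H}.

\begin{theorem}\label{sharp}
Let $j\in\{1,2,3\}$.

\smallskip\noindent\textup{i)} For all $H$, $k$ and $Z$ we have $\E\Psi_j(Q_Z)\le C_j\le\E\Psi_j(c_HQ_Z)$.

\smallskip\noindent\textup{ii)} For every $H\in(0,1)$ and $c>c_H$ there are $T$, $k$ and a deterministic $Z$ such that $C_j>\Psi_j(cQ_Z)$.

\smallskip\noindent\textup{iii)} Let $H\le1/2$. If $k=0$, then $C_j=\E\Psi_j(Z(T)^{2H})$. If $k\ge0$ and $Z$ is deterministic, then $C_j=\Psi_j(\Lambda_Z)$.
\end{theorem}

\subsection{Proof of Theorem \ref{sharp}}

From now on $V=0$. In high dimension a random variance can be read off from the solution, and this gives the following lower bound.

\begin{lemma}\label{lower}
Let $S\ge0$ be a random variable. Assume that for every even $d$ there are a drift satisfying \eqref{H} and a deterministic invertible matrix $M$ such that $X_T(x)$ has the law of $M(x+\sqrt S\,\eta)$, where $\eta$ is standard normal and independent of $S$. Then $C_j\ge\E\Psi_j(S)$.
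\end{lemma}

\begin{proof}
Take $x,y$ on the first axis and
$$
f(Mz)=\chi\Big(z^{(1)},\frac1{d-1}\sum_{i\ge2}(z^{(i)})^2\Big),\qquad\chi\in C_b^1(\R^2).
$$
Let $d\to\infty$. By the law of large numbers, the operator $\chi\mapsto\E\chi(x+\sqrt S\,\eta^{(1)},S)$, $x\in\R$, satisfies the three inequalities with the constants $C_j$. By Jensen's inequality they persist if an independent normal variable of variance $\delta$ is added to the first argument. Using monotone convergence, we may therefore assume $S\ge\delta>0$.

The density of the law at $r$ with respect to the law at $0$ is then $\rho(z,s)=\exp[(rz-r^2/2)/s]$. Under the law at $0$ we have $\E[\rho\log\rho]=\frac12r^2\E[S^{-1}]$ and $\E\rho^{p/(p-1)}=\E\Psi_3(S)$. The three claims follow by testing with bounded approximations of $\rho$, $z/s$ and $\rho^{1/(p-1)}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
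All upper bounds are contained in Theorem \ref{thm}.

\emph{The case $H\le1/2$.} For bounded $\kappa\le k$, Lemma \ref{lower} applies to $b_t(x)=\kappa(t)x$ with $S=\sigma_Z^2(\exp[-\int_0^\bullet\kappa(s)\,\dd s])$. This proves i) and iii), and also ii) for $H=1/2$.

For ii) with $H<1/2$, fix a non-zero $0\le\chi\in C_c^\infty(\R)$ and let $\mu(\dd u)=u^{-H-1}\chi(\epsilon\log u)\,\dd u$. Then $|\tilde\mu(\tau)|=\epsilon^{-1}|\hat\chi(\tau/\epsilon)|$. The function $|\Gamma(z)|^2\cosh(\pi\tau)$ is bounded and continuous. So \eqref{mellin} shows that the correlation of $\int B_u\,\mu(\dd u)$ and $\int B_{-u}\,\mu(\dd u)$ tends to $\cos(\pi H)$ as $\epsilon\downarrow0$.

Let $w(u)=\mu((|u|,\infty))$, and let $w_\pm$ be its restrictions to the two half-lines. Since $\int w_\pm\,\dd B=\pm\int B_{\pm u}\,\mu(\dd u)$, we can fix $\epsilon$ such that
$$
\cE\big(w_-+\cos(\pi H)w_+\big)<c\,\cE(w_-).
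$$
The function $w\ge0$ is smooth and supported in some interval $(-R,R)$. For $0<\delta<\cos(\pi H)$ let $\theta(u)=\min\{u^+/\delta,1\}$, and define on $[-R,R]$
$$
g_\delta=(w+\delta)\,\delta^{\theta},\qquad\varphi_\delta=(w+\delta)(\cos\pi H)^{\theta}.
$$
As $\delta\downarrow0$ these functions converge almost everywhere, with bounded variation, to $w_-$ and $w_-+\cos(\pi H)w_+$. By \eqref{fourier} and dominated convergence, $\cE(\varphi_\delta)<c\,\cE(g_\delta)$ for small $\delta$. Both functions are positive and Lipschitz, they equal $\delta$ at $-R$, and $\varphi_\delta/g_\delta$ is non-decreasing. Divide them by $\delta$ and shift them to $[0,2R]$. They become $\e^{-K}$ and $\exp[-\int_0^\bullet\kappa(s)\,\dd s]$ with bounded $\kappa\le k$. This proves ii) with $T=2R$ and $Z(t)=t$.

\emph{The case $H>1/2$.} Identify $\R^d$ with $\mathbb C^{d/2}$. For $\omega\in\R$ the drift $b_t(z)=(k(t)+\iu\omega)z$ satisfies \eqref{H}, and
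$$
X_T(x)=\e^{K(T)+\iu\omega T}\Big(x+\int_0^T\e^{-K(t)-\iu\omega t}\,\dd W^H_{Z(t)}\Big).
$$
Write $t_u=Z^{-1}(u)$. By \eqref{kernel} and \eqref{sigma}, Lemma \ref{lower} applies with
\begin{equation}\label{Somega}
S_\omega=H(2H-1)\iint_{(0,Z(T)]^2}\e^{-K(t_u)-K(t_v)}\cos\big(\omega(t_u-t_v)\big)|u-v|^{2H-2}\,\dd u\,\dd v.
\end{equation}
Up to a null set, $\{t_u=t_v\}$ is the union of the squares $(Z(t-),Z(t)]^2$. As in Wiener's theorem on the atoms of a measure, dominated convergence gives
\begin{equation}\label{cesaro}
\lim_{m\to\infty}\frac1m\int_m^{2m}S_\omega\,\dd\omega=Q_Z.
\end{equation}
Since $\Psi_j$ is convex, Jensen's inequality and Fatou's lemma yield $C_j\ge\sup_\omega\E\Psi_j(S_\omega)\ge\E\Psi_j(Q_Z)$.

For ii) take $k=0$, $Z(t)=\lfloor t\rfloor$, $T=n$ and $\omega=\pi$. Then $Q_Z=n$, and $S_\pi$ is the variance of $\sum_{i\le n}(-1)^i(B_i-B_{i-1})$. By \eqref{fourier},
$$
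S_\pi=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{m=1}^n\e^{\iu m(x-\pi)}\Big|^2s(x)\,\dd x,\qquad s(x)=4\gamma_H\sin^2\frac x2\sum_{m\in\mathbb Z}|x+2\pi m|^{-1-2H}.
$$
Fej\'er's theorem gives $S_\pi/n\to s(\pi)=c_H$, and ii) follows for large $n$.
\end{proof}

\subsection{Two examples}

If $H>1/2$ and $Z$ is continuous, for instance the inverse of a strictly increasing subordinator, then $Q_Z=0$ and $C_j=\infty$. This failure already occurs for a single smooth drift in the plane.

\begin{proposition}
Let $H>1/2$, let $Z$ be continuous, and let $b(z)=\frac\iu2\log(1+|z|^2)\,z$ on $\mathbb C=\R^2$. Then \eqref{H} holds with $k=1/2$, but none of \eqref{log}--\eqref{pow} holds with a finite constant that depends on $x,y$ only through $|x-y|$.
\end{proposition}

\begin{proof}
Put $\varrho(r)=\frac12\log(1+r^2)$. Then $0\le\varrho'\le1$, and the symmetric part of $\nabla b(z)$ has norm $\frac12|z|\varrho'(|z|)\le\frac12$.

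Let $N_t=\int_0^t\e^{-\iu\omega s}\,\dd W^H_{Z(s)}$. Apply \eqref{Somega} and \eqref{cesaro} on $[0,t]$ with $K=0$. They show that $\E[|N_t|^2\,|\,Z]\le2Z(T)^{2H}$, and that the means of this quantity over $\omega\in[m,2m]$ tend to zero. So there are $\omega_n\to\infty$ along which $|N_T|^2+\int_0^T|N_t|^2\,\dd t\to0$ in probability.

Define $r_n$ by $\varrho(r_n)=\omega_n$, and let $x=r_n+\delta$ with a fixed $\delta\ge0$. The process $U_t=\e^{-\iu\omega_nt}X_t(x)-N_t$ solves $U'=\iu(\varrho(|X|)-\omega_n)(U+N)$. Hence $D_t=\big||U_t|-x\big|$ satisfies $D_0=0$ and
$$
D'\le(\delta+D+|N|)\,|N|.
$$
By Gronwall's lemma, $|X_T(r_n+\delta)|-r_n\to\delta$ in probability. For every $\delta>0$ the indicators $f_n$ of $\{|z|>r_n+\delta/2\}$ thus satisfy $P_Tf_n(r_n)\to0$ and $P_Tf_n(r_n+\delta)\to1$. This contradicts each of the three inequalities.
\end{proof}

Now let $H<1/2$, $Z(t)=t$ and $k\equiv-\lambda<0$. Among the drifts $\kappa(t)x$ with $\kappa\le k$, the Ornstein--Uhlenbeck drift $-\lambda x$ has the smallest parameter, namely $Q_Z$. Indeed, $\e^{\lambda t}$ and $\exp[-\int_0^t\kappa(s)\,\dd s]-\e^{\lambda t}$ are non-negative and non-decreasing, and the variables $B_T-B_t$ are non-negatively correlated. In contrast to Theorem \ref{sharp} iii), nonlinear drifts can be worse.

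\begin{proposition}
Let $H<1/2$, $Z(t)=t$ and $k\equiv-\lambda<0$. For all large $T$ there are $p$ and $r$ such that $C_3>\Psi_3(Q_Z)$.
\end{proposition}

\begin{proof}
Write $Q=Q_Z$, and suppose that \eqref{pow} holds with $S=Q$ for all dimensions, drifts, $p$, $x$ and $y$. Put $\xi=\int_0^1\e^{\lambda t}\,\dd W_t^H$ and $\xi'=\int_1^T\e^{\lambda t}\,\dd W^H_t$.

\emph{Step 1:} Let $\Phi:\R^n\to\R^n$ be $1$-Lipschitz. We claim that $\tilde Pf(x)=\E f(\Phi(x+\xi)+\xi')$ satisfies the same inequality. We use the classical device of doubling the dimension to make a contraction continuous, cf.\ \cite{Ale85}. On $\R^{2n}$ the vector fields
$$
(u,v)\mapsto\big(-u\tan\theta,\ 2\cos\theta\,\Phi(u/\cos\theta)-v\cot\theta\big),\qquad\delta\le\theta\le\tfrac\pi2-\delta,
$$
are uniformly Lipschitz and satisfy \eqref{H} with $k=0$. Along their flow, $u/\cos\theta$ and $v\sin\theta-\sin^2\theta\,\Phi(u/\cos\theta)$ are constant. As $\delta\downarrow0$, the flow map therefore tends to $(u,v)\mapsto(0,\Phi(u))$.

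Follow this flow by the rotation $(u,v)\mapsto(v,-u)$, and speed both up so that they take place during $[1,1+\epsilon]$. Call the resulting field $\tilde b_t$, with $\tilde b_t=0$ at other times. The drift $b_t(z)=-\lambda z+\e^{-\lambda t}\tilde b_t(\e^{\lambda t}z)$ satisfies \eqref{H}, and $Y_t=\e^{\lambda t}X_t$ solves $\dd Y_t=\tilde b_t(Y_t)\,\dd t+\e^{\lambda t}\,\dd W_t^H$. Start at $(x,0)$, and let $\epsilon\downarrow0$ and then $\delta\downarrow0$. The first $n$ coordinates of $Y_T$ converge almost surely to $\Phi(x+\xi)+\xi'$. This proves the claim for bounded continuous $f\ge0$, and by monotone convergence for all continuous $f\ge0$.

\emph{Step 2:} Let $\tau^2$ and $s^2$ be the variances of a coordinate of $\xi$ and of $\xi'$, and let $-a<0$ be their covariance. Then $Q=\tau^2+s^2-2a$. For large $A$ put
$$
D=aA/6,\qquad M=\big\lfloor\exp[a^2A^2/(32\tau^2)]\big\rfloor.
$$
For $u=(u_0,\dots,u_M)\in\R^{1+M}$ define $q\in\R^M$ and $w,\Phi\in\R^{1+M}$ by
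$$
q_j=\min\Big\{\Big(-\frac{3u_j}{aA}-1\Big)^+,1\Big\},\quad w=\frac{(|q|^2-1,\,2q)}{|q|^2+1},\quad\Phi(u)=\min\{u_0^+,D\}\,w.
$$
The unit vector $w$ is a $1/D$-Lipschitz function of $(u_1,\dots,u_M)$. Since $|tw-t'w'|^2=(t-t')^2+tt'|w-w'|^2$ for unit vectors $w,w'$, the map $\Phi$ is $1$-Lipschitz.

Take $f(z)=\max_{1\le j\le M}\e^{Az_j}$, $x=0$ and $y=(D,0,\dots,0)$. As $|\Phi(\xi)|\le|\xi_0|$,
$$
\tilde Pf^p(0)\le2M\exp\big[p^2A^2(\tau^2+s^2)/2\big].
$$
Consider the disjoint events
$$
E_j=\big\{\xi_0\ge0,\ \xi_j\le-2aA/3,\ \xi_i\ge-aA/3\text{ for all }i\notin\{0,j\}\big\},\qquad 1\le j\le M.
$$
On $E_j$ the $j$th coordinate of $\Phi(y+\xi)$ equals $D$. Under the probability measure with density proportional to $\e^{A\xi_j'}$, the variable $\xi_j$ has mean $-aA$ and variance $\tau^2$. Also $M\,\Pp(\xi_1<-aA/3)\to0$ as $A\to\infty$. Hence
$$
\tilde Pf(y)\ge\big(\tfrac12-o(1)\big)M\exp\big[AD+A^2s^2/2\big].
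$$
Insert both estimates into the power-Harnack inequality, take logarithms, multiply by $2/A^2$ and let $A\to\infty$:
$$
(p-1)\frac{a^2}{16\tau^2}+p\Big(\frac a3+s^2\Big)\le p^2(\tau^2+s^2)+\frac{p\,a^2}{36(p-1)Q}.
$$
Choose $p=1+a/(6Q)$ and use $s^2-Q\le2a$. We obtain
\begin{equation}\label{contra}
\frac{a^2}{16\,p\,\tau^2}\le2a+\frac{6\,p\,\tau^2Q}a.
\end{equation}

\emph{Step 3:} The number $\tau$ does not depend on $T$. By time reversal, $\e^{-2\lambda T}Q$ is the variance of $\int_0^T\e^{-\lambda t}\,\dd B_t$, which has a finite positive limit as $T\to\infty$. Moreover,
$$
a=H(1-2H)\int_0^1\!\!\int_1^T\e^{\lambda(u+v)}(v-u)^{2H-2}\,\dd v\,\dd u
$$
is of exact order $T^{2H-2}\e^{\lambda T}$. So $p\to1$, the left-hand side of \eqref{contra} is of order $T^{4H-4}\e^{2\lambda T}$, and the right-hand side is $O(T^{2-2H}\e^{\lambda T})$. This is a contradiction for large $T$.
\end{proof}

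\begin{thebibliography}{99}

\bibitem{Ale85} R.~Alexander: Lipschitzian mappings and total mean curvature of polyhedral surfaces I. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{288} (1985) 661--678.

\bibitem{AC23} J.M.~Altschuler, S.~Chewi: Shifted composition I: Harnack and reverse transport inequalities. arXiv:2311.14520.

\bibitem{ATW06} M.~Arnaudon, A.~Thalmaier, F.-Y.~Wang: Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull.\ Sci.\ Math.} \textbf{130} (2006) 223--233.

\bibitem{DS17} C.-S.~Deng, R.L.~Schilling: Harnack inequalities for SDEs driven by time-changed fractional Brownian motions. \emph{Electron.\ J.\ Probab.} \textbf{22} (2017), no.~71, 1--23.

\bibitem{Eis03} N.~Eisenbaum: On the infinite divisibility of squared Gaussian processes. \emph{Probab.\ Theory Related Fields} \textbf{125} (2003) 381--392.

\bibitem{Fan13} X.-L.~Fan: Harnack inequality and derivative formula for SDE driven by fractional Brownian motion. \emph{Sci.\ China Math.} \textbf{56} (2013) 515--524.

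\bibitem{Fan14} X.-L.~Fan: Harnack-type inequalities and applications for SDE driven by fractional Brownian motion. \emph{Stoch.\ Anal.\ Appl.} \textbf{32} (2014) 602--618.

\bibitem{FHL} X.~Fan, X.~Huang, Z.~Ling: Regularities for distribution dependent SDEs with fractional noises. arXiv:2304.00768.

\bibitem{GLL06} A.~Giuliani, J.L.~Lebowitz, E.H.~Lieb: Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions. \emph{Phys.\ Rev.\ B} \textbf{74} (2006) 064420.

\bibitem{HS60} H.~Helson, G.~Szeg\H{o}: A problem in prediction theory. \emph{Ann.\ Mat.\ Pura Appl.} \textbf{51} (1960) 107--138.

\bibitem{LY18} Z.~Li, L.~Yan: Harnack inequalities for SDEs driven by subordinator fractional Brownian motion. \emph{Statist.\ Probab.\ Lett.} \textbf{134} (2018) 45--53.

\bibitem{Lie83} E.H.~Lieb: Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann.\ of Math.} \textbf{118} (1983) 349--374.

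\bibitem{MW26} D.~Marushkevych, J.~Wallbrink: Concentration inequalities and Lasso estimation for high-dimensional fractional Ornstein--Uhlenbeck processes. arXiv:2612.28214.

\bibitem{NVV99} I.~Norros, E.~Valkeila, J.~Virtamo: An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. \emph{Bernoulli} \textbf{5} (1999) 571--587.

\bibitem{PT00} V.~Pipiras, M.S.~Taqqu: Integration questions related to fractional Brownian motion. \emph{Probab.\ Theory Related Fields} \textbf{118} (2000) 251--291.

\bibitem{RW10} M.~R\"ockner, F.-Y.~Wang: Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences. \emph{Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.} \textbf{13} (2010) 27--37.

\bibitem{Wan97} F.-Y.~Wang: Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab.\ Theory Related Fields} \textbf{109} (1997) 417--424.

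\bibitem{Wbook} F.-Y.~Wang: \emph{Harnack Inequalities for Stochastic Partial Differential Equations}. Springer, New York 2013.

\bibitem{WW14} F.-Y.~Wang, J.~Wang: Harnack inequalities for stochastic equations driven by L\'evy noise. \emph{J.\ Math.\ Anal.\ Appl.} \textbf{410} (2014) 513--523.

\bibitem{Zha13} X.~Zhang: Derivative formula and gradient estimates for SDEs driven by $\alpha$-stable processes. \emph{Stoch.\ Proc.\ Appl.} \textbf{123} (2013) 1213--1228.

\end{thebibliography}
\end{document}
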